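\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Mh}{{\mathcal M}}
\newcommand{\BP}[1]{BP\langle #1\rangle}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\ps}{\langle p\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Non-algebraic classes in the Brown-Peterson tower]{The exact range of the topological obstruction to algebraicity in the Brown-Peterson tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

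\begin{abstract}
For every prime $p$ and every $n\ge 0$, we determine all dimensions and degrees in which a smooth projective complex variety can carry a $\BP{n}$-cohomology class that does not lift to $BP$. Such classes are never algebraic. The examples come from a new construction: every even-dimensional product of $p$-primary lens spaces receives a map of degree prime to $p$ from a smooth projective variety. We also find non-liftable torsion classes, in the least possible even degree, which vanish on all lower levels of the Brown-Peterson tower.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over $\C$. Every torsion class in $H^{2c}(X;\Z)$ is a Hodge class, but Atiyah and Hirzebruch \cite{ah} found that the topology of $X$ may prevent it from being algebraic. For each prime $p$, their method gives a non-algebraic class of order $p$ and degree $4$ on a variety of dimension $2p+3$. Totaro \cite{totaro} identified the underlying obstruction: an algebraic class has to lift to complex cobordism.

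The same obstruction is present on each level of the Brown-Peterson tower
\[
BP\to\cdots\to\BP{n}\to\cdots\to\BP{0}=H\Z_{(p)}\to\BP{-1}=H\F_p .
\]
We call a class in $\BP{n}^{2c}(X)$ \emph{algebraic} if it lies in the image of the realization map
\[
\cl_n\colon \BP{n}_{\Mh}^{2c,c}(X)\to\BP{n}^{2c}(X)
\]
from motivic Brown-Peterson cohomology. We call a $\BP{n}$-class on any space \emph{liftable} if it lies in the image of $\rho_n\colon BP^*(-)\to\BP{n}^*(-)$. Algebraic classes are liftable (Lemma \ref{alglift}).

Put $w(n)=1+p+\cdots+p^n$. In \cite{quick}, Quick constructed a non-liftable, non-algebraic class in $\BP{n}^{2w(n)+2}(X)$ for a Godeaux-Serre variety $X$ of dimension $2w(n+1)+1$. The Milnor operation $Q_{n+1}$ detects it in mod $p$-cohomology. For $p=2$, Kameko \cite{kameko} then obtained non-torsion examples. In both papers $X$ approximates a classifying space, and the obstruction lies at or below the middle degree of $X$. For $p=2$ and $n=0$, Benoist \cite[\S 4.1]{benoist} lowered the dimension from $7$ to $5$ by means of a bielliptic surface studied by Benoist and Ottem \cite[\S 5.1]{bo}.

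Our main result says exactly where the obstruction occurs.

\begin{thmA}
Let $p$ be a prime and $n\ge 0$. For integers $c$ and $d$, the following are equivalent.
\begin{enumerate}
\item[(i)] $c\ge w(n)+1$ and $d-c\ge p^{n+1}+\frac{n+1}{2}$.
\item[(ii)] There are a smooth projective complex variety $X$ of dimension $d$ and a class $b\in\BP{n}^{2c}(X)$ of order $p$ whose image in $H^{2c}(X;\F_p)$ is not killed by $Q_{n+1}$.
\item[(iii)] Some closed stably almost complex manifold of real dimension $2d$ has a non-liftable $\BP{n}$-class of degree $2c$.
\end{enumerate}
A class as in {\rm (ii)} is not algebraic. One can take for $X$ the quotient of a product of curves by a free action of a finite abelian $p$-group.
\end{thmA}

In particular, the dimension $2w(n+1)+1$ in Quick's theorem can be replaced by
\[
w(n+1)+\lfloor n/2\rfloor+2,
\]
and on a variety of smaller dimension every class of even degree is liftable. For $n=0$, the least dimension of a $p$-primary example of Atiyah-Hirzebruch type is thus $p+3$.

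Like the classes of Quick and Kameko, those of Theorem A have non-algebraic image in singular cohomology. Our second result shows that each level of the tower also carries obstructed classes of which the lower levels see nothing.

\begin{thmB}
Let $p$ be a prime, $n\ge0$ and $N\ge 1$. There are a smooth projective complex variety $X$ and a class $b\in\BP{n}^{*}(X)$ of even degree such that
\[
\BP{n}^*\cdot b\;\cong\;\BP{n}^*/(p^N,v_1^N,\ldots,v_n^N)
\]
and no nonzero element of this module is liftable. For $N\ge2$, the element $(pv_1\cdots v_n)^{N-1}b$ is a non-algebraic class in $\BP{n}^{2w(n)+2}(X)$ whose image in $\BP{n-1}^*(X)$ is zero.
\end{thmB}

The proofs are arranged as follows. Section \ref{obstruction} collects the formal properties of the obstruction. The first inequality in (i) is forced by a theorem of Wilson. In Section \ref{high} we show that the second is forced as well. Here Poincar\'e duality leads to a question about $v_{n+1}$-torsion in low-dimensional $BP$-homology, which we answer by extending Vishik's symmetric operations to a chromatic localization of $BP$. In Section \ref{lens} we write down the classes for both theorems on products of lens spaces. Such a product is in general not K\"ahler, but in Section \ref{varieties} we map a smooth projective variety of the same dimension onto it with degree prime to $p$. This step takes the place of the Godeaux-Serre construction, and it loses no dimension.

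\section{The lifting obstruction}\label{obstruction}

We fix $p$, write $BP^*=\Z_{(p)}[v_1,v_2,\ldots]$ with the Hazewinkel generators, and put
\[
v_0=p,\qquad I_j=(v_0,\ldots,v_{j-1}),\qquad I=(v_0,v_1,\ldots).
\]
These ideals are invariant. Congruences between power series are meant coefficientwise. The $p$-series of the formal group law satisfies
\begin{equation}\label{pseries}
[p](t)\equiv\sum_{j\ge0}v_jt^{p^j}\pmod{I^2}.
\end{equation}
For $m\ge0$ there is a cofiber sequence of $BP$-module spectra \cite{jw,wilson}
\begin{equation}\label{cofiber}
\Sigma^{2p^m-2}\BP{m}\xrightarrow{v_m}\BP{m}\to\BP{m-1}\xrightarrow{q_m}\Sigma^{2p^m-1}\BP{m}.
\end{equation}
Hence $q_{n+1}$ kills every liftable $\BP{n}$-class. Reduction to mod $p$-cohomology turns $q_m$ into $\pm Q_m$ \cite[Proposition 1.7]{wilson}, so $Q_{n+1}$ kills the reduction of such a class. In low degrees there is no obstruction at all.

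\begin{theorem}[Wilson \cite{wilson}]\label{wilson}
For a finite complex $W$, the map $\rho_n\colon BP^k(W)\to\BP{n}^k(W)$ is onto if $k\le 2w(n)$.
\end{theorem}

The following standard fact is the form of Totaro's obstruction that we use.

\begin{lemma}\label{alglift}
On a smooth projective complex variety $X$, every algebraic $\BP{n}$-class is liftable.
\end{lemma}
\begin{proof}
The spectra $BP_{\Mh}$ and $\BP{n}_{\Mh}$ arise from $MGL_{(p)}$ by killing elements of the Lazard ring one after the other and passing to colimits \cite{hoyois}. We have $MGL^{i,j}(X)=0$ for $i>2j$; see \cite[Appendix B]{bkwx}. If an $MGL$-module $E$ has this vanishing property and $v$ is a homogeneous element of the Lazard ring, the long exact sequence shows that $E/v$ has it too, and that $E^{2c,c}(X)\to(E/v)^{2c,c}(X)$ is onto. Since $X$ is a compact object, $BP_{\Mh}^{2c,c}(X)\to\BP{n}_{\Mh}^{2c,c}(X)$ is onto. Realization carries this map to $\rho_n$.
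\end{proof}

\begin{lemma}\label{degree}
Let $f\colon X\to Y$ be a map of degree prime to $p$ between closed connected stably almost complex manifolds of the same dimension. Then $f^*$ is injective on $\BP{n}^*(Y)$ for all $n\ge-1$, and it sends non-liftable classes to non-liftable classes.
\end{lemma}
\begin{proof}
The Gysin map $f_!$ commutes with $\rho_n$ and satisfies $f_!f^*(b)=f_!(1)\cdot b$. The class $f_!(1)\in BP^0(Y)$ is the sum of $\deg f$ and a nilpotent element, so it is a unit.
\end{proof}

\section{Liftings in high degrees}\label{high}

The goal of this section is a counterpart of Wilson's theorem near the top degree of a manifold.

\begin{theorem}\label{toplift}
Let $Y$ be a closed stably almost complex manifold of real dimension $D$. Then $\rho_n\colon BP^k(Y)\to\BP{n}^k(Y)$ is onto if $D-k\le 2p^{n+1}+n$.
\end{theorem}

We use two theorems of Landweber \cite{landweber}. First, a $BP_*BP$-comodule which is finitely presented over $BP_*$ has a finite filtration by subcomodules whose quotients are shifts of modules $BP_*/I_j$ with $j<\infty$. This applies to all finitely generated subcomodules of the $BP$-homology of a finite complex. Second, if each $v_j$ acts injectively on $R/I_jR$, then the $BP_*$-module $R$ is \emph{Landweber exact}: $\Tor_1^{BP_*}(R,-)$ vanishes on finitely presented comodules, and hence on $BP_*(Z)$ for every spectrum $Z$.

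\subsection{Power operations after localization}

Fix $h\ge1$ and a finite complex $W$. Let $L$ be the $E(h)$-localization of the sphere spectrum, and let $\Gamma$ be the fiber of $S^0_{(p)}\to L$. By Ravenel's localization theorem and the Hopkins-Ravenel smash product theorem (\cite[\S 6]{rav84}, \cite[\S 7.5]{rav92}), the multiplication $L\wedge L\to L$ is an equivalence, and
\begin{equation}\label{gamma}
BP_*(\Gamma)\cong\Sigma^{-h-1}BP_*/(v_0^\infty,\ldots,v_h^\infty).
\end{equation}
Let $A$ be the even part of the ring $(BP\wedge L)^*(W)$, and let $B\subset A$ be the image of the even part of $BP^*(W)$. Thus $A^{2k}=BP_{-2k}(Z)$ for $Z=L\wedge DW_+$, where $D$ denotes the Spanier-Whitehead dual. Write $BP_*BP=BP_*[\xi_1,\xi_2,\ldots]$, with the usual generators in the kernel of the counit. The coaction on $u\in A$ is a finite sum $\sum_\alpha\xi^\alpha\otimes r_\alpha(u)$ with $r_0(u)=u$. As $I$ is invariant, each $r_\alpha$ preserves the submodules $I^aA$.

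Let $\Lambda=BP^*[[t]]$ be the graded power series ring with $|t|=2$, and set
\[
R=BP^*(BC_p)=\Lambda/([p](t)),\qquad \ps=[p](t)/t,\qquad e=\prod_{i=1}^{p-1}[i](t).
\]
The element $e$ is a unit in $\Lambda[t^{-1}]$, and $R[t^{-1}]=\Lambda[t^{-1}]/\ps$. The module $R$ is Landweber exact. Indeed, suppose $v_jf=[p](t)g$ in the domain $\Lambda/I_j$. Since $[p](t)$ is nonzero in the domain $\Lambda/I_{j+1}$, the element $v_j$ divides $g$, and so $[p](t)$ divides $f$. All tensor products in this section are over $BP^*$.

\begin{lemma}\label{power}
There are maps $P\colon A^{2k}\to(R\otimes A)^{2kp}$ for $k\in\Z$, and elements $\tau_i\in\Lambda[t^{-1}]$ of degree $-2(p^i-1)$, with the following properties.
\begin{enumerate}
\item[(a)] $P(uu')=P(u)P(u')$.
\item[(b)] If $|u|=|u'|$, then $P(u+u')=P(u)+P(u')+\ps\otimes C(u,u')$, where $C(x,y)$ is the integral polynomial $((x+y)^p-x^p-y^p)/p$.
\item[(c)] For $u\in A^{2k}$, the class $P(u)$ has the same image in $R[t^{-1}]\otimes A$ as
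\[
\St(u):=e^k\sum_\alpha\tau^\alpha\otimes r_\alpha(u)\in\Lambda[t^{-1}]\otimes A.
\]
\end{enumerate}
The same holds for $BP^*$ and for $BP^{2*}(W)$ in place of $A$, with the same $\tau_i$, compatibly with the maps $BP^*\to BP^{2*}(W)\to A$.
\end{lemma}
\begin{proof}
For $BP^{2*}(W)$ this goes back to Quillen \cite{quillen}. To include $L$, we use the norm $\Nm$ from spectra to genuine $C_p$-spectra \cite{hhr}. It is a symmetric monoidal functor, the underlying spectrum of $\Nm(E)$ is $E^{\wedge p}$, and the geometric fixed points of $\Nm(E)$ are naturally $E$. We view ordinary spectra as $C_p$-spectra by inflation. Ring maps are meant up to homotopy.

The unit maps $\Nm(L)\to L\wedge\Nm(L)\leftarrow L$ are equivalences, since they are so on underlying spectra and on geometric fixed points. The diagonal of $W$ gives a map $\Nm(DW_+)=D(W^p_+)\to DW_+$. Together they define a ring map $\mu\colon\Nm(Z)\to Z$. It is the $p$-fold product on underlying spectra and the identity on geometric fixed points. Next, the $E_\infty$-structure of $MU_{(p)}$, combined with Quillen's ring maps $BP\to MU_{(p)}\to BP$, gives a ring map
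\[
\nu\colon\Nm(BP)\to\mathbf{BP}:=F(EC_{p+},BP)
\]
whose underlying map is the $p$-fold product. On geometric fixed points $\nu$ induces a ring map $\varphi\colon BP\to BP^{tC_p}$.

Since $Z$ is inflated, the fixed points of $\mathbf{BP}\wedge Z$ are $BP^{hC_p}\wedge Z$, and its geometric fixed points are $BP^{tC_p}\wedge Z$. By Landweber exactness, the canonical map between them is $R\otimes A\to R[t^{-1}]\otimes A$ on even homotopy groups.

Let $V$ be the reduced complex regular representation of $C_p$. Its Thom class $U\colon S^V\to\Sigma^{2p-2}\mathbf{BP}$ is invertible. It becomes $1$ on underlying spectra and the Euler class $e$ on geometric fixed points. For $u\colon S^{-2k}\to BP\wedge Z$, the source of $\Nm(u)$ is $S^{-2k-kV}$, and we define
\[
P(u)=U^k\cdot\big((\nu\wedge\mu)\circ\Nm(u)\big).
\]
Then (a) is clear. The norm of a sum is the sum of the norms plus one transfer term for each free $C_p$-orbit of words of length $p$ in $u$ and $u'$. The transfer of $1$ in $R$ is $\ps$ by \cite[\S 4]{quillen}, which gives (b).

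On geometric fixed points $P(u)$ becomes $e^k(\varphi\wedge 1)(u)$. The product of $\varphi$ and the canonical map $BP\to BP^{tC_p}$ is a ring map $BP\wedge BP\to BP^{tC_p}$. Applying it to the coaction of $u$ gives $(\varphi\wedge1)(u)$. So (c) holds if $\tau_i$ is a homogeneous lift of the image of $\xi_i$. The whole construction applies to $S^0$ and $DW_+$ as well, and it is natural for $S^0\to DW_+\to Z$.
\end{proof}

\subsection{Symmetric operations and divisibility}

The operation $\Phi$ below is modeled on Vishik's symmetric operation in algebraic cobordism \cite{vishik1}. The idea of using it to cancel a factor $v_j$ is taken from \cite{vishik2} and \cite{sechin}; unstable operations play a similar role in \cite{bjw}.

For homogeneous $u\in A$, choose a homogeneous lift $\tilde P(u)\in\Lambda\otimes A$ of $P(u)$. Multiplication by $\ps$ is injective on $\Lambda[t^{-1}]\otimes A$, because $\Tor_1(R[t^{-1}],A)=0$. By Lemma \ref{power}(c), there is a unique $\tilde\Phi(u)$ with
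\begin{equation}\label{defphi}
\St(u)=\tilde P(u)+\ps\,\tilde\Phi(u).
\end{equation}
A different lift changes $\tilde\Phi(u)$ by an element of $t\Lambda\otimes A$. We expand $\tilde\Phi(u)$ as a Laurent series over $A$ and keep only the powers $t^l$ with $l\le0$. The result
\[
\Phi(u)=\tilde\Phi(u)_{\le0}\in A[t^{-1}]
\]
is independent of choices. By naturality, $\Phi(u)\in B[t^{-1}]$ if $u\in B$. The map $\St$ is additive in each degree and multiplicative. Hence Lemma \ref{power} gives, for $|u|=|u'|$ and homogeneous $\lambda\in BP^*$,
\begin{align}
\Phi(u+u')&=\Phi(u)+\Phi(u')-C(u,u'),\label{sum}\\
\Phi(\lambda u)&=\big(\tilde P(\lambda)\Phi(u)+\tilde\Phi(\lambda)\St(u)\big)_{\le0}.\label{product}
\end{align}
Here $\tilde P(\lambda)\in\Lambda$ and $\tilde\Phi(\lambda)\in\Lambda[t^{-1}]$ are formed with $BP^*$ in place of $A$.

With the convention $I^{-1}=I^0=BP^*$, put
\[
K=(v_{h+1},v_{h+2},\ldots),\qquad J_a=KI^{a-1}A+I^{a+1}A\quad(a\ge0).
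\]

\begin{lemma}\label{phi}
Let $a\ge0$, and let $u\in I^aA$ have degree $2k$.
\begin{enumerate}
\item[(a)] $\Phi(u)\equiv0$ modulo $I^{a-1}A$.
\item[(b)] There are $u^{(l)}\in A^{2k+2l}$, almost all zero, such that for $j\ge h$
\[
\Phi(v_ju)\equiv\pm\Big(t^{k(p-1)-p(p^j-1)}\big(u+\textstyle\sum_{l>0}u^{(l)}t^{-l}\big)\Big)_{\le0}\pmod{J_a}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Modulo $I$, an element of $\Lambda[t^{-1}]$ of degree $2l$ is an integer multiple of $t^l$. In particular $\tau^\alpha$ is a multiple of a negative power of $t$ for $\alpha\ne0$. Moreover $e\equiv-t^{p-1}$. Since $r_\alpha(u)\in I^aA$, we get
\begin{equation}\label{st}
\St(u)\equiv\pm t^{k(p-1)}\big(u+\textstyle\sum_{l>0}u^{(l)}t^{-l}\big)\pmod{I^{a+1}A}
\end{equation}
with $u^{(l)}\in I^aA$. The same holds with $BP^*$ in place of $A$. For $\lambda\in I$, both $\St(\lambda)$ and $\ps$ vanish modulo $I$, and hence so does $\tilde P(\lambda)$. Now (a) follows from \eqref{sum} and \eqref{product} by induction on $a$.

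For (b), note that the coefficients of $\tilde P(v_j)$ have degree at most $-2p(p^j-1)$. This is less than $|v_h|=-2(p^h-1)$, so they lie in $K+I^2$. By (a), the term $\tilde P(v_j)\Phi(u)$ vanishes modulo $J_a$. Next, $\tilde\Phi(v_j)\equiv\kappa\, t^{-p(p^j-1)}$ modulo $I$ for some integer $\kappa$. Compare the coefficients of the negative power $t^{-(p-1)(p^j-1)}$ in \eqref{defphi} for $v_j$. By \eqref{st} and \eqref{pseries} we find $\pm v_j\equiv\kappa v_j$ modulo $I^2$, so $\kappa\equiv\pm1$ modulo $p$. Thus (b) follows from \eqref{product} and \eqref{st}.
\end{proof}

\begin{prop}\label{divisible}
If $k<w(h)$, then $A^{2k}\subset B+KA+I^aA$ for every $a\ge0$.
\end{prop}
\begin{proof}
Let $u\in I^aA$ have degree $2k$ with $k<w(h)$. We first show that
\begin{equation}\label{cancel}
v_hu\in B+J_{a+1}\quad\Longrightarrow\quad u\in B+J_a.
\end{equation}
The hypothesis provides a homogeneous element
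\[
z=v_hu+\sum_{j>h}v_ju_j+u'\in B\qquad\text{with }u_j\in I^aA,\ u'\in I^{a+2}A.
\]
The integer $s=k(p-1)-p(p^h-1)$ is at most $0$, because $(w(h)-1)(p-1)=p(p^h-1)$. The coefficient of $t^s$ in $\Phi(z)$ belongs to $B$ and has degree $2k$. We compute it modulo $J_a$.

All summands of $z$ lie in the ideal $I^{a+1}A$, so by \eqref{sum} we may treat them separately. By Lemma \ref{phi}, the summand $v_hu$ contributes $\pm u$ and the summand $u'$ contributes $0$. For $j>h$, every coefficient in the formula for $\Phi(v_ju_j)$ has degree at least $|u_j|>2k$, so $v_ju_j$ contributes $0$. This proves \eqref{cancel}.

The module $A/B$ embeds into $(BP\wedge\Gamma)^{*+1}(W)$. The latter is $v_h$-power torsion by \eqref{gamma}, as $W$ is finite. So $v_h^lu\in B$ for some $l$. Multiplication by $v_h$ lowers the degree, so we can apply \eqref{cancel} to $v_h^iu\in I^{a+i}A$ for $i=l-1,\ldots,0$ in turn. We obtain $u\in B+J_a\subset B+KA+I^{a+1}A$. The assertion follows by induction on $a$.
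\end{proof}

\subsection{From cohomology to homology}

Johnson asked whether a nonzero class in the $m$th $BP$-homology group of a space can be $v_m$-torsion; see \cite{hovey}. For the toral class of $B(\Z/p)^m$ this is part of the Conner-Floyd conjecture \cite{rw}. We need only the following case, and we give a full proof of it.

\begin{lemma}\label{injective}
Let $W$ be a finite complex and $m\ge1$. Multiplication by $v_m$ is injective on $BP_i(W)$ for $i\le m$.
\end{lemma}
\begin{proof}
Suppose not. The degrees involved are less than $2p^m+m-1$. After passing to a skeleton, we may therefore assume
\[
\dim W\le2p^m+m-1\le2w(m)-2.
\]

\emph{Step 1: the choice of $h$ and $x$.} In a $BP_*BP$-comodule, an element killed by a power of $v_j$ is killed by a power of $v_{j-1}$ \cite[Theorem 0.1]{jy}. So some nonzero element of $BP_*(W)$ of degree at most $m$ is killed by a power of $I_{m+1}$. By the filtration theorem, there is a largest $h\ge m$ such that some nonzero element of degree at most $m$ is killed by a power of $I_{h+1}$. Let $x\in BP_i(W)$ be such an element with $i$ minimal, say $I_{h+1}^ax=0$.

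The elements killed by a power of the invariant ideal $I_{h+1}$ form a subcomodule. Hence $x$ is primitive, and $BP_*x$ is a subcomodule. Its filtration quotients are of the form $BP_*/I_j$ with $j\ge h+1$, and $j=h+1$ occurs because $h$ is maximal. Let $E=E(h+1)$ be the Landweber exact theory with
\[
E_*=\Z_{(p)}[v_1,\ldots,v_h,v^{\pm1}],\qquad v=v_{h+1}.
\]
Then $E_*\otimes BP_*x$ is nonzero and injects into $E_*(W)$. So $x$ is nonzero in $E_*(W)$.

If $h-i$ is odd, we replace $W$ by $W\times S^1$ and $x$ by $x\times[S^1]$. In either case we now have a class $x\in BP_i(W)$ which is killed by $I_{h+1}^a$ and nonzero in $E_*(W)$, with
\[
i\le h,\qquad i\equiv h \pmod 2,\qquad \dim W<2w(h).
\]
We form $\Gamma$, $A$, $B$ and $K$ for this $h$ and $W$, and put $M=(BP\wedge\Gamma)^*(W)$.

\emph{Step 2: the boundary map $\delta\colon A^{2k}\to M^{2k+1}$ is onto.} As $M$ is $v_h$-power torsion, it suffices to show that $v_h$ is injective on $BP^*(W)$. Let $j\ge h$. By Theorem \ref{wilson} and \eqref{cofiber}, $v_j$ is injective on $\BP{j}^k(W)$ for $k<2w(j)$, and the groups vanish for all other $k$. In particular $\BP{j}^*(W)/v_j=\BP{j-1}^*(W)$. If $j>h$ and $v_h$ is injective on this quotient, then the kernel of $v_h$ on $\BP{j}^*(W)$ is $v_j$-divisible. Its degrees are bounded above, so it is zero. By induction, $v_h$ is injective on $\BP{j}^*(W)$ for all $j\ge h$. In any given degree, these groups agree with $BP^*(W)$ for large $j$.

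\emph{Step 3: evaluation on $x$.} Put $H=\Z_{(p)}[v_1,\ldots,v_h]/(v_0^\infty,\ldots,v_h^\infty)$. By \eqref{gamma}, the coefficient module of $E\wedge\Gamma$ is $T=H[v^{\pm1}]$, where $\sigma=1/(v_0v_1\cdots v_h)$ has cohomological degree $2w(h)-h-1$. This is the graded injective hull of $E_*/I_{h+1}=\F_p[v^{\pm1}]$ over the regular ring $E_*$. Hence the Kronecker pairing gives an isomorphism
\[
E^*\otimes M=(E\wedge\Gamma)^*(W)\cong\Hom^*_{E_*}(E_*(W),T).
\]
The submodule $E_*x$ maps onto $E_*/I_{h+1}\subset T$, and this map extends to $E_*(W)$. Therefore evaluation on $x$ is a nonzero $BP^*$-linear map $\epsilon\colon M\to T$, which lowers degrees by $i$.

The image $\epsilon(M)$ is killed by $I_{h+1}^a$. It lies in $H[v]$, because $\epsilon$ factors through the coefficients of $BP\wedge\Gamma$. So it contains a nonzero homogeneous element killed by $I_{h+1}$, and hence contains $v^s\sigma$ for some $s\ge0$. Take $s$ minimal. Then
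\[
v^s\sigma\notin v\cdot\epsilon(M).
\]
On the other hand, $v^s\sigma=\epsilon(y)$ for a class $y$ of degree
\[
2w(h)-1-(h-i)-2s(p^{h+1}-1).
\]
This degree is odd and less than $2w(h)$. By Step 2, $y=\delta(u)$ with $u\in A^{2k}$ and $k<w(h)$. By Proposition \ref{divisible}, $u\in B+KA+I_{h+1}^aA$. Since $\delta(B)=0$, we get $v^s\sigma\in K\cdot\epsilon(M)=v\cdot\epsilon(M)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toplift}]
Put $m=n+1$ and $j=D-k$, so that $j\le2p^m+m-1$. By Poincar\'e duality we have to show that $BP_j(Y)\to\BP{n}_j(Y)$ is onto. The map $BP_*(Y)\to\BP{m}_*(Y)$ is bijective in degrees less than $2p^{m+1}-2$, and hence in degrees at most $j$. So \eqref{cofiber} gives an exact sequence
\[
BP_j(Y)\to\BP{n}_j(Y)\to BP_{j-2p^m+1}(Y)\xrightarrow{v_m}BP_{j-1}(Y).
\]
As $j-2p^m+1\le m$, the last map is injective by Lemma \ref{injective}.
\end{proof}

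\section{$\BP{n}$-classes for products of lens spaces}\label{lens}

From now on $r>1$ denotes a power of $p$, and $\mu_r$ is the group of $r$th roots of unity. By a \emph{$p$-primary lens space} we mean a manifold $L^{2a+1}_r=S^{2a+1}/\mu_r$ with $a\ge0$, where $\mu_r$ acts by scalars. It is stably almost complex, and it is the $(2a+1)$-skeleton of $B\mu_r$. For $a=0$ it is a circle.

\subsection{Non-liftable classes of order $p$}

The classes in the next proposition are formed as in \cite{quick}. The point is that their obstruction survives on a small manifold.

\begin{prop}\label{orderp}
Let $k\ge2w(n)+1$ and $D-k\ge2p^{n+1}+n+1$. There are a product $Y$ of $p$-primary lens spaces with $\dim Y=D$ and a class $b\in\BP{n}^k(Y)$ of order $p$ whose image in $H^k(Y;\F_p)$ is not killed by $Q_{n+1}$.
\end{prop}
\begin{proof}
Write $k=2w(n)+1+l$ and $D-k=2p^{n+1}+n+1+l'$. The manifold
\[
Y=L_p^{3}\times L_p^{2p+1}\times\cdots\times L_p^{2p^{n+1}+1}\times(S^1)^{l+l'}
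\]
has dimension $2w(n+1)+n+2+l+l'=D$. For $0\le i\le n+1$, let $x_i$ generate $H^1(L_p^{2p^i+1};\F_p)$ and put $y_i=Q_0x_i$. Let $z$ be the product of the degree one generators of the first $l$ circles. The class
\[
b=q_n\cdots q_0(x_0\cdots x_{n+1}z)
\]
has degree $(2w(n)-n-1)+(n+2+l)=k$. It is killed by $p$, since the $q_j$ are additive. Its image in mod $p$-cohomology is $\pm Q_n\cdots Q_0(x_0\cdots x_{n+1}z)$.

At every prime, $Q_j$ is a graded derivation with $Q_jx_i=y_i^{p^j}$ and $Q_jy_i=Q_jz=0$. On $Y$ we have $y_i^{p^j}=0$ for $j>i$. Therefore
\[
Q_{n+1}\cdots Q_0(x_0\cdots x_{n+1}z)=\pm\det\big(y_i^{p^j}\big)_{0\le i,j\le n+1}\,z=\pm y_0y_1^p\cdots y_{n+1}^{p^{n+1}}z\ne0.\qedhere
\]
\end{proof}

\subsection{Modules of non-liftable classes}

For Theorem B we use lens spaces with larger fundamental groups. The determinant below generalizes one used by Strickland \cite{strickland} for elementary abelian groups.

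\begin{prop}\label{module}
Let $N\ge1$. There are an even-dimensional product $Y$ of $p$-primary lens spaces and a class $b\in\BP{n}^*(Y)$ with annihilator $(v_0^N,\ldots,v_n^N)\subset\BP{n}^*$ such that no nonzero element of $\BP{n}^*\cdot b$ is liftable. The class $(v_0\cdots v_n)^{N-1}b$ has degree $2w(n)+2$.
\end{prop}
\begin{proof}
Put $m=n+1$, $s=m(N-1)+1$ and $r=p^s$. In the ring
\[
\mathcal O=\BP{m}^*[[t_0,\ldots,t_m]]
\]
consider the elements $f_i=[r](t_i)$ for $0\le i\le m$, and the regular sequence $(g_0,\ldots,g_m)=(v_0^N,\ldots,v_n^N,v_m)$. For the commutative algebra we use ungraded power series, which form a regular Noetherian ring. The graded statements follow by taking homogeneous components.

We claim that $f_0,\ldots,f_m$ is a regular sequence. Modulo $I_j$, for $j\le m$, the leading coefficient of $[r](t)$ is a power of $v_j$. So a prime ideal containing all coefficients of $[r](t)$ contains $I_{m+1}$ and has height at least $m+1$. Suppose that $f_0,\ldots,f_{i-1}$ is regular, where $i\le m$, and let
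\[
S=\BP{m}^*[[t_0,\ldots,t_{i-1}]]/(f_0,\ldots,f_{i-1}).
\]
By unmixedness, the associated primes $\mathfrak q$ of $S$ have height $i$ in the power series ring. Thus $f_i$ lies in none of the associated primes $\mathfrak q[[t_i]]$ of $S[[t_i]]$, which proves the claim.

The space $B\mu_r$ is a circle bundle over $\C P^\infty$ with Euler class $[r](t)$. For $G=(\mu_r)^{m+1}$, the claim and the Gysin sequences give
\[
\BP{m}^*(BG)=\mathcal O/(f).
\]
This is concentrated in even degrees. By \eqref{cofiber}, $q_m$ identifies the odd part of $\BP{n}^*(BG)$ with the kernel of $v_m$ on $\mathcal O/(f)$.

The coefficients of $[p](t)$ lie in $I$, so those of its iterate $[r](t)$ lie in $I^s$. The image of $I^s$ in $\BP{m}^*$ is contained in $(g)$. We can therefore write $[r](t)=\sum_jg_ja_j(t)$ with homogeneous $a_j(t)$, and we put $\Delta=\det(a_j(t_i))$. The Koszul complexes identify the natural map
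\[
\Ext^{m+1}_{\mathcal O}(\mathcal O/(g),\mathcal O)\to\Ext^{m+1}_{\mathcal O}(\mathcal O/(f),\mathcal O)
\]
with multiplication by $\Delta$ from $\mathcal O/(g)$ to $\mathcal O/(f)$. This map is injective: the module $(g)/(f)$ is killed by a regular sequence of length $m+1$, so $\Ext^m_{\mathcal O}((g)/(f),\mathcal O)=0$. Hence
\[
\BP{m}^*\cdot\Delta\cong\BP{m}^*/(v_0^N,\ldots,v_n^N,v_m).
\]
In particular $\Delta=q_m(b_0)$ for a class $b_0\in\BP{n}^*(BG)$ with annihilator $(v_0^N,\ldots,v_n^N)$. The element $(v_0\cdots v_n)^{N-1}\Delta$ has degree $\sum_{j=0}^m(2-|v_j|)=2w(m)$. So $(v_0\cdots v_n)^{N-1}b_0$ has degree $2w(n)+1$.

The products of even skeleta of $B\mu_r$ exhaust $BG$, and their reduced $\BP{m}$-cohomology is finite in each degree. So there is no $\lim^1$-term, and the finite module $\BP{m}^*\cdot\Delta$ restricts injectively to $Y_0=(L^{2a+1}_r)^{m+1}$ for large $a$. Let $Y$ be whichever of $Y_0\times S^1$ and $Y_0\times S^1\times S^1$ has even dimension. Let $b$ be the product of $b_0|_{Y_0}$ with the generator of $\widetilde{BP}{}^1(S^1)$ for the first circle. Then $(v_0^N,\ldots,v_n^N)$ kills $b$, while $q_m(\lambda b)\ne0$ for every $\lambda\in\BP{n}^*$ outside this ideal.
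\end{proof}

\section{Non-algebraic classes on quotients of products of curves}\label{varieties}

It remains to move these classes to algebraic varieties. Let $M$ be a closed connected oriented manifold of dimension $2a+1$. We call a principal $\mu_r$-bundle over $M$ \emph{essential} if its classifying map sends $[M]$ to a generator of $H_{2a+1}(B\mu_r;\Z)=\Z/r$. In that case the classifying map deforms to a map $M\to L_r^{2a+1}$ of degree prime to $p$. We will raise the dimension of an essential bundle by two, at the cost of one factor $p$ in the order of its group.

Let $C_r$ be the smooth projective model of the affine curve
\[
y^{pr}=u^r-1.
\]
The group $\mu_{pr}\times\mu_r$ acts on it by $(\zeta,\omega)\cdot(u,y)=(\omega u,\zeta\omega^{-1}y)$. In the coordinates $y'=1/y$ and $u'=u/y^p$ the equation reads $u'^r=1+y'^{pr}$. So there are $r$ points at infinity, and $u$ has a pole of order $p$ at each of them. The zeros of $u$ are the $pr$ points $(0,y)$ with $y^{pr}=-1$, and they are simple. The factor $\mu_r$ acts freely: the origin is not on the curve, and $\omega$ multiplies $u'$ by $\omega^{p+1}$. We put $\bar C_r=C_r/\mu_r$.

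\begin{lemma}\label{step}
If $\tilde M\to M$ is an essential $\mu_{pr}$-bundle, then
\[
(\tilde M\times C_r)/\mu_{pr}\longrightarrow M':=(\tilde M\times\bar C_r)/\mu_{pr}
\]
is an essential $\mu_r$-bundle.
\end{lemma}
\begin{proof}
Write $G=\mu_{pr}$ and $\dim M=2a+1$. Let $\pi\colon\mathcal C=EG\times_G\bar C_r\to BG$ be the Borel construction, and let $\pi_!$ denote integration over the fiber. The $G$-equivariant covering $C_r\to\bar C_r$ is classified by a map $\chi\colon\mathcal C\to B\mu_r$. Let $\eta\in H^2(B\mu_r;\Z)$ be the Chern class of the standard character. We claim that
\begin{equation}\label{order}
\pi_!\chi^*(\eta^{a+2})\in H^{2a+2}(BG;\Z)\cong\Z/pr\quad\text{has order } r.
\end{equation}

Let $D_0$ and $D_\infty$ be the images in $\bar C_r$ of the zeros and the poles of $u$. Then $D_\infty$ is a single $G$-fixed point. The set $D_0$ is an orbit of $p$ points, with stabilizer the subgroup $G_0$ of order $r$. The function $u$ is $G$-invariant and transforms under $\mu_r$ by the standard character. It is thus an invariant rational section of the associated equivariant line bundle on $\bar C_r$ or of its dual, and
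\[
\pm\chi^*\eta=[D_0]-p[D_\infty]\quad\text{in }H^2(\mathcal C;\Z).
\]
Let $\tau_0\in H^2(BG_0;\Z)$ and $\tau_\infty\in H^2(BG;\Z)$ be the Chern classes of the tangent lines at a point of $D_0$ and at $D_\infty$. The two divisors are disjoint, so the self-intersection formula gives
\[
\pm\pi_!\chi^*(\eta^{a+2})=\mathrm{cor}_{G_0}^G(\tau_0^{a+1})+(-p)^{a+2}\tau_\infty^{a+1}.
\]
The group $G$ acts faithfully on $\bar C_r$, since $\zeta$ multiplies the function $uy$ by $\zeta$. Hence $G_0$ acts faithfully on its tangent line, and $\tau_0$ is the restriction of a generator $\gamma$ of $H^2(BG;\Z)$. The first summand is then $p\gamma^{a+1}$, which has order $r$. The second is divisible by $p^2$. This proves \eqref{order}.

Choose $\theta\in H^{2a+3}(B\mu_r;\Z/r)$ with integral Bockstein $\eta^{a+2}$. The Bockstein commutes with $\pi_!\chi^*$. By \eqref{order}, the class
\[
\pi_!\chi^*\theta\in H^{2a+1}(BG;\Z/r)=\Hom(H_{2a+1}(BG;\Z),\Z/r)
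\]
has order $r$. It therefore takes generators to generators. The bundle $M'\to M$ is the pullback of $\pi$ along the classifying map $g\colon M\to BG$. The $\mu_r$-bundle over $M'$ is classified by the composite $g'\colon M'\to\mathcal C\to B\mu_r$. Consequently
\[
\langle\theta,g'_*[M']\rangle=\pm\langle\pi_!\chi^*\theta,g_*[M]\rangle
\]
generates $\Z/r$, and so $g'_*[M']$ is a generator.
\end{proof}

\begin{theorem}\label{dominate}
Let $Y$ be a product of $p$-primary lens spaces of total dimension $2d$. There are a smooth projective complex variety $X$ of dimension $d$ and a continuous map $X\to Y$ of degree prime to $p$. The variety $X$ is the quotient of a product of $d$ curves by a free action of a finite abelian $p$-group.
\end{theorem}
\begin{proof}
Consider one factor $L_r^{2a+1}$. The covering $S^1\to S^1/\mu_{p^ar}$ is essential. Applying Lemma \ref{step} to it $a$ times, we get an essential $\mu_r$-bundle over a manifold $M$ of dimension $2a+1$, and so a map $M\to L_r^{2a+1}$ of degree prime to $p$. By construction,
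\[
M=(S^1\times C_{p^{a-1}r}\times\cdots\times C_{pr}\times C_r)/(\mu_{p^ar}\times\cdots\times\mu_{pr}\times\mu_r).
\]
The group acts freely on the product, by rotations on the circle and by algebraic automorphisms on each curve.

Let $X$ be the product of these manifolds over all factors of $Y$. It maps to $Y$ with degree prime to $p$. As $\dim Y$ is even, so is the number of factors. We group the circles in pairs and identify each pair with the elliptic curve $\C/\Z[i]$, so that rotations become translations. Then $X$ is the quotient of a product of smooth projective curves by a free algebraic action of a finite abelian $p$-group. Hence it is a smooth projective variety.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (i). Then Proposition \ref{orderp} applies with $k=2c$ and $D=2d$. Pull its class back along the map $X\to Y$ of Theorem \ref{dominate}. By Lemma \ref{degree}, the pullback is injective in $\BP{n}$-cohomology and in mod $p$-cohomology. So (ii) holds, with $X$ of the stated form.

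A class as in (ii) is not liftable, by the remarks after \eqref{cofiber}. This gives (iii), and by Lemma \ref{alglift} the class is not algebraic.

Finally, assume (iii). Theorem \ref{wilson} gives $2c>2w(n)$, and Theorem \ref{toplift} gives $2d-2c\ge2p^{n+1}+n+1$. These are the inequalities in (i).
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Theorem \ref{dominate} to the manifold $Y$ of Proposition \ref{module}, and pull back $b$. By Lemma \ref{degree}, the annihilator of $b$ is unchanged and its nonzero multiples remain non-liftable. They are non-algebraic by Lemma \ref{alglift}. For $N\ge2$, the nonzero class $(v_0\cdots v_n)^{N-1}b$ is divisible by $v_n$, so it maps to zero in $\BP{n-1}^*(X)$.
\end{proof}

\begin{remark}
For $p=r=2$, the curve $\bar C_2$ is the elliptic curve with an automorphism of order $4$ that fixes a point. Theorem \ref{dominate} for $L_2^3\times S^1$ then returns a bielliptic surface of the kind used in \cite[\S 5.1]{bo}, and Lemma \ref{step} extends that construction to all primes and dimensions. For $p=2$ and $n=0,1,2$, the least dimensions in Theorem A are $5$, $9$, $18$, while those in \cite{quick} are $7$, $15$, $31$. The first value is attained by Benoist's example \cite{benoist}.
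\end{remark}

\begin{remark}
For $n=0$, Theorem \ref{toplift} amounts to a classical fact about Steenrod's realization problem (compare \cite{thom}): homology classes of dimension at most $2p$ lift to $p$-local bordism. Soul\'e and Voisin \cite[Theorem 1]{sv} observed that the Atiyah-Hirzebruch obstruction sees no $p$-torsion class on a variety of dimension $d<p$. By Theorem A, a non-liftable class of even degree exists in dimension $d$ precisely for the primes $p\le d-3$.
\end{remark}

\begin{remark}
Theorems \ref{wilson} and \ref{toplift} and Proposition \ref{orderp} do not require $k$ to be even. Together with Theorem \ref{dominate}, they show that $\rho_n$ is onto in degree $k$ for all smooth projective varieties of dimension $d$ if and only if $k\le2w(n)$ or $k\ge2d-2p^{n+1}-n$.
\end{remark}

\begin{remark}
The optimality in Theorem A concerns the topological obstruction. Liftable Hodge classes can fail to be algebraic for other reasons, and in smaller dimensions. For instance, Koll\'ar's threefolds (see \cite{sv}) have torsion-free cohomology, so all their classes are liftable. In Theorem B, the degree $2w(n)+2$ is the least even degree allowed by Theorem \ref{wilson}. We have not determined the least dimension of $X$ there when $N\ge2$.
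\end{remark}

\end{document}
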